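# Sharp strong rates for explicit Euler approximation of Lévy-driven SDEs with superlinear coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Lévy-driven SDEs with superlinear coefficients, tamed Euler schemes are known to converge in $L^q$, $q\ge2$, with order $1/(q+\delta)$. The number of moments required tends to infinity as $\delta\to0$. We obtain the exact order $1/q$ on the uniform grid with a fixed number of moments. By adding an expected $o(n)$ points to a grid of $n$ points, we raise the order to $1/2$ for every $q$. Both orders are sharp. The error is measured in the supremum norm, all three coefficients may be superlinear and random, and the jump measure may be infinite. The main estimate involves only the exact solution, and it also gives rates for equations that are not globally monotone.

## 1. Introduction

Consider the $\mathbb R^d$-valued equation

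$$
dX_t=b_t(X_t)\,dt+\sigma_t(X_t)\,dW_t+\int_Z\gamma_t(X_{t-},z)\,\tilde N(dt,dz),\qquad 0\le t\le T. \tag{1}
$$

Suppose that the local Lipschitz constant of $b$ grows like $|x|^\ell$. An approximation with about $n$ steps has *order $\alpha$ in $L^q$* if the $L^q$-norm of its error is $O(n^{-\alpha})$.

### Known results

Dareiotis, Kumar and Sabanis [1, Theorem 3.2] treat a one-sided Lipschitz drift with globally Lipschitz $\sigma$ and $\gamma$. For their tamed Euler scheme $X^n$ they prove

$$
E\sup_{t\le T}|X_t-X^n_t|^q\le Cn^{-q/(q+\delta)}, \tag{2}
$$

given moments of order $p\ge\max\{2q(\ell+1),\ q\ell(q+\delta)/\delta\}$.

Later work widened the class of equations but kept the loss $\delta$.

- Kumar and Sabanis [2] allow superlinear $\sigma$. They obtain (2) with the supremum outside the expectation. The 2026 result of Ding, Wu and Zhang [3] has the same time-discretisation rate.
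- Chen, Gan and Wang [4] allow superlinear $\gamma$, for a finite jump measure and in mean square.
- Neelima, Biswas, Kumar, dos Reis and Reisinger [5] allow superlinear $b,\sigma,\gamma$ and an infinite jump measure. Their mean-square order is arbitrarily close to $1/2$. So is that of Biswas and Fontbona [6], who treat time-irregular drifts.

Other approaches use state-dependent step sizes [7] or splitting [8].

Under global Lipschitz conditions, the uniform-grid Euler scheme has order $1/q$ in $L^q$ [9, 10]. Orders independent of $q$ are known for additive noise [11], and for grids that contain all of finitely many jump times [12]. Without jumps, Hutzenthaler and Jentzen [13] obtain order $1/2$ beyond global monotonicity, using exponential moments of both the solution and the scheme.

### What is new

Theorem 1 concerns the Euler scheme cut off at a large radius. To my knowledge the following consequences are new. The moment counts are for non-random drift.

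1. **Order $1/2$ in every $L^q$.** With an expected $n+o(n)$ steps, the order is $1/2$ instead of $1/(q+\delta)$. This requires $q(\ell+1)$ moments.
2. **No loss on the uniform grid.** The order is exactly $1/q$ with $q+2\ell$ moments. For a cubic drift, six moments give mean-square order exactly $1/2$.
3. **A wider setting.** Both statements hold with the supremum inside the expectation, with all coefficients superlinear, with infinite jump activity, and with no regularity in time. Convergence in $L^q$ needs only $q$ moments.
4. **Rates without global monotonicity.** Exponential moments are needed only for the exact solution. For example, the Lorenz system with jumps is approximated with order $1/2$ in every $L^r$.

Theorem 3 also removes $\delta$ from (2) for the unchanged scheme of [1].

### Borrowed ideas

Discarding large paths goes back to Milstein and Tretyakov [14]. The radius $h^{-1/(2\ell)}$, and the avoidance of moment bounds for the scheme, come from the projected Euler method of Beyn, Isaak and Kruse [15]. Johnston's recent preprint [16] appears to address a related theme; I have not compared its results with those here. Putting large jumps into the grid is classical; see [17]. The exponential discount is as in [13]. Martingale cancellation in the drift is used in [18].

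## 2. Setting and results

The filtration satisfies the usual conditions. With respect to it, $W$ is a Wiener process and $N$ is a Poisson random measure with $\sigma$-finite intensity $dt\,\nu(dz)$. The coefficients are jointly measurable, and predictable in $(\omega,t)$.

Fix $q\ge2$ and put

$$
F(u)=|u|^q,\qquad B(u,v)=F(u+v)-F(u)-F'(u)\cdot v.
$$

A *noise coefficient* is a pair $g=(g^0,g^1)$, where $g^0$ is a matrix and $g^1:Z\to\mathbb R^d$. Write

$$
\|g\|_2^2=|g^0|^2+\int|g^1|^2d\nu,\qquad \|g\|_r^r=\int|g^1|^r d\nu\quad(r>2).
$$

The second-order term in Itô's formula for $F$ is

$$
Q(u;g)=\tfrac12\operatorname{tr}\big((g^0)^{\top}F''(u)g^0\big)+\int B(u,g^1(z))\,\nu(dz).
$$

For $q=2$ it equals $\|g\|_2^2$. Put $\Sigma_t(x)=(\sigma_t(x),\gamma_t(x,\cdot))$.

Let $M\ge1$ be $\mathcal F_0$-measurable, and set $\langle x\rangle=M+|x|$. The reader may take $M=1$. Fix $K,\ell,\varepsilon>0$ and a continuous function $V$ with $0\le V(x)\le K(1+|x|)^\ell$. We assume that almost surely, for all $t,x,y$:

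**(H1)** $F'(x-y)\cdot(b_t(x)-b_t(y))+(1+2\varepsilon)\,Q(x-y;\Sigma_t(x)-\Sigma_t(y))\le (K+V(x))|x-y|^q$.

**(H2)** $|b_t(x)-b_t(y)|\le K(\langle x\rangle+\langle y\rangle)^\ell|x-y|$.

**(H3)** $|b_t(0)|+\|\Sigma_t(0)\|_2+\|\Sigma_t(0)\|_q\le KM$. Moreover, $E\langle X_0\rangle^q<\infty$.

The case $V=0$ is global monotonicity. The monotonicity and Lipschitz assumptions used for rates in [1, 2] imply (H1) and (H2) with $V=0$. For $q=2$ and $V=0$, these are the corresponding conditions of [5] without measure dependence.

By Lemma 6, equation (1) has a unique solution, and

$$
X_*:=\sup_{t\le T}\langle X_t\rangle\in L^q.
$$

If $b$ is non-random, set $\mu=2\ell$. Otherwise set $\mu=2\ell+\ell'$, where $\ell'\in[0,\ell]$ satisfies $\|\Sigma_t(x)\|_2^2\le K\langle x\rangle^{2+\ell'}$. The choice $\ell'=\ell$ is always available after enlarging $K$. For linearly growing noise one may take $\ell'=0$.

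### The schemes

Let $h=T/n\le1$ and $R=h^{-1/\mu}$. We use two choices of sets $A_t(y)\subset Z$, each with an exponent $a$.

- **Uniform grid:** $A_t(y)=\varnothing$ and $a=1$.
- **Refined grid:** $A_t(y)=\{z:|\gamma_t(y,z)|>h^{1/2}\langle y\rangle^{1+\ell}\}$ and $a=q/2$.

Start with $\tau_0=0$ and $Y_0=X_0$. Given $\tau_k<T$ and $y=Y_{\tau_k}$, let $\tau_{k+1}$ be the smallest of $\tau_k+h$, $T$, and the first time $t>\tau_k$ at which $N$ has an atom $(t,z)$ with $z\in A_t(y)$. Call the step *marked* if it ends at such an atom. For $\tau_k<t\le\tau_{k+1}$, put $\kappa(t)=\tau_k$ and

$$
Y_t=y+\int_{\tau_k}^t b_s(y)\,ds+\int_{\tau_k}^t\sigma_s(y)\,dW_s+\int_{\tau_k}^t\!\int_Z\gamma_s(y,z)\,\tilde N(ds,dz).
$$

The output is any càdlàg process $\widehat Y$ such that

$$
\sup_t|\widehat Y_t|\le R,\qquad \widehat Y=Y\ \text{ on the event }\{\sup_t|Y_t|\le R\}. \tag{3}
$$

The basic choice is the projection of $Y_t$ onto the ball of radius $R$. Condition (3) also allows the recursion to be stopped, projected or tamed once it leaves that ball. As in [1], the integrals with frozen state are taken as given, and we count only time steps.

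**Theorem 1.** *Assume (H1)–(H3). For either grid,*

$$
E\Big[e^{-2\int_0^TV(X_s)ds}\sup_{t\le T}|X_t-\widehat Y_t|^q\Big]\le C\,E\Big[X_*^q\,\min\{1,hX_*^\mu\}^{a}\Big], \tag{4}
$$

*where $C$ depends only on $T,q,K,\ell,\mu,\varepsilon$ and the dimensions. The expected number of steps of the refined grid is $n+o(n)$.*

**Corollary 2.** *Suppose also that $EX_*^p<\infty$ for some $p\ge q$, and put $\alpha=\min\{a,(p-q)/\mu\}$.*

*(i) If $V=0$, then $E\sup_t|X_t-\widehat Y_t|^q\le Ch^{\alpha}$, and this error tends to zero even when $p=q$. In particular,*

$$
\Big\|\sup_t|X_t-\widehat Y_t|\Big\|_{L^q}\le
\begin{cases}
Cn^{-1/q}&\text{on the uniform grid, if }p\ge q+\mu,\\
Cn^{-1/2}&\text{on the refined grid, if }p\ge q(1+\mu/2).
\end{cases}
$$

*(ii) If $1\le r<q$ and $E\exp\big(\frac{2r}{q-r}\int_0^TV(X_s)ds\big)<\infty$, then $\|\sup_t|X_t-\widehat Y_t|\|_{L^r}\le Ch^{\alpha/q}$.*

*Proof.* In (4), use $\min\{1,v\}^a\le v^\alpha$. For $p=q$, use dominated convergence. Part (ii) follows by Hölder's inequality. ∎

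Lemma 6 gives a sufficient condition for $EX_*^p<\infty$.

The next result uses the notation of [1], where $\ell=\chi/2$.

**Theorem 3.** *Assume A-3 to A-6, A-8, B-1 to B-4 and the three inequalities in A-9 of [1]. Replace the restriction on $p$ in A-9 by $p\ge q(\ell+1)$. Let $\rho_n$ be the sum of the initial and consistency errors on the left sides of B-7 and B-8. Then the tamed scheme of [1] satisfies*

$$
E\sup_t|x_t-x_t^n|^q\le C(n^{-1}+\rho_n).
$$

*In particular, take non-random coefficients, the exact initial value, $b^n=b/(1+n^{-1/2}|b|)$, $\sigma^n=\sigma$ and $\gamma^n=\gamma$. Then (2) holds with $\delta=0$ whenever $p\ge2q(\ell+1)$.*

## 3. Preliminaries

We use two standard inequalities. The first is Lenglart's: $E\sup|\mathcal M|\le3E\langle\mathcal M,\mathcal M\rangle_T^{1/2}$ for a locally square-integrable martingale starting at zero.

The second is Kunita's inequality, combined with the Burkholder–Davis–Gundy inequality; see [1, Lemma 2.1]. If $U$ has drift $\beta$ and noise coefficient $g$, then for stopping times $\tau\le S$ and $r\ge2$,

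$$
E\Big[\sup_{\tau\le t\le S}|U_t-U_\tau|^r\Bigm|\mathcal F_\tau\Big]
\le C E\Big[\Big(\int_\tau^S|\beta|\Big)^r+\Big(\int_\tau^S\|g\|_2^2\Big)^{r/2}+\int_\tau^S\|g\|_r^r\Bigm|\mathcal F_\tau\Big]. \tag{5}
$$

Write $\Psi(u,v)=|u|^{q-2}|v|^2+|v|^q$, with $0^0=1$. The symbol $\asymp$ means equality up to positive constant factors.

**Lemma 4.** *Let $\theta>0$.*

*(a) $Q(u;g)\asymp|u|^{q-2}\|g\|_2^2+\|g\|_q^q$.*

*(b) There is $\theta'>0$ such that $|\xi|\le\theta'|u|$ implies $Q(u-\xi;g)\le(1+\theta)Q(u;g)$.*

*(c) $Q(u;g+g')\le(1+\theta)Q(u;g)+C_\theta Q(u;g')$.*

*Proof.* The eigenvalues of $F''(z)$ lie between $q|z|^{q-2}$ and $q(q-1)|z|^{q-2}$, and

$$
B(u,v)=\int_0^1(1-s)\,v\cdot F''(u+sv)v\,ds.
$$

The function $\int_0^1(1-s)|u+sv|^{q-2}ds$ is continuous and positive on $\{|u|+|v|=1\}$. Homogeneity gives $B(u,v)\asymp(|u|+|v|)^{q-2}|v|^2\asymp\Psi(u,v)$, which proves (a).

For (b), note that $F''$ is homogeneous and uniformly continuous on bounded sets. Thus, for $|\xi|\le\theta'|u|$ and $0\le s\le1$,

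$$
|F''(u-\xi+sv)-F''(u+sv)|\le\omega(\theta')(|u|+|v|)^{q-2},
$$

where $\omega(\theta')\to0$ as $\theta'\to0$. Insert this in the formula for $B$, and take $v=0$ for the trace term.

For (c), the identity $\nabla_vB=F'(u+v)-F'(u)$ gives

$$
B(u,v+v')-B(u,v)\le C(|u|+|v|+|v'|)^{q-2}(|v|+|v'|)|v'|.
$$

This is at most $\theta B(u,v)$ if $|v'|$ is at most a sufficiently small multiple of $|v|$. Otherwise it is at most $C_\theta B(u,v')$. The trace term is a nonnegative quadratic form, so Young's inequality applies to it. ∎

By (H1)–(H3) and Lemma 4(a), for $r\in\{2,q\}$,

$$
\|\Sigma_t(x)-\Sigma_t(y)\|_r^r\le C(\langle x\rangle+\langle y\rangle)^\ell|x-y|^r, \tag{6}
$$

$$
|b_t(y)|\le C\langle y\rangle^{\ell+1},\qquad \|\Sigma_t(y)\|_r^r\le C\langle y\rangle^{\ell+r}. \tag{7}
$$

**Lemma 5.** *Let $U$ have drift $\beta$, noise coefficient $g$ and initial value in $L^q$. Let $S\le T$ be a stopping time such that $|U_-|$, $|\beta|$, $\|g\|_2$ and $\|g\|_q$ are bounded on $(0,S]$. Then $E\sup_{t\le S}|U_t|^q$ is finite, and*

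$$
E\sup_{t\le S}|U_t|^q\le C\Big(E|U_0|^q+E\sup_{t\le S}\int_0^t\big[F'(U_s)\cdot\beta_s+(1+\varepsilon)Q(U_s;g_s)\big]ds\Big).
$$

*The constant does not depend on the assumed bounds.*

*Proof.* Finiteness follows from (5). Denote the quantity in parentheses by $J$. Itô's formula gives

$$
F(U_t)=F(U_0)+\int_0^t[F'(U)\cdot\beta+Q(U;g)]\,ds+\mathcal M^1_t+\mathcal M^2_t.
$$

Here $\mathcal M^1$ is the integral of $F'(U_-)$ against the martingale part of $U$, and $\mathcal M^2=\iint B(U_-,g^1)\,d\tilde N$. Both are martingales up to $S$. Taking expectations at $S$ yields $\varepsilon E\int_0^SQ\le J$.

Since $B\ge0$, we have $E\sup_{t\le S}|\mathcal M^2_t|\le2E\int_0^SQ$. By Lenglart's inequality and Lemma 4(a),

$$
E\sup_{t\le S}|\mathcal M_t^1|\le CE\Big(\sup_{t\le S}|U_t|^q\int_0^SQ\Big)^{1/2}\le\tfrac12E\sup_{t\le S}|U_t|^q+CE\int_0^SQ.
$$

Now take the supremum and the expectation in Itô's formula. ∎

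**Lemma 6.** *Equation (1) has a unique solution, and $EX_*^q<\infty$. Let $F_p,Q_p$ be defined with $p\ge q$ in place of $q$. If $E\langle X_0\rangle^p<\infty$ and, for some $\varepsilon'>0$,*

$$
F_p'(x)\cdot b_t(x)+(1+\varepsilon')Q_p(x;\Sigma_t(x))\le C\langle x\rangle^p, \tag{8}
$$

*then $EX_*^p<\infty$.*

*Proof.* By (H2), (6) and (7), the coefficients are locally Lipschitz and locally bounded on each event $\{M\le j\}$. So there is a unique solution up to explosion.

Assume (8), and apply Lemma 5 with exponent $p$, stopping when $\langle X\rangle$ exceeds $j$. The required bound on $\|\Sigma\|_p$ follows from (8) and (7). Gronwall's lemma bounds the $p$th moment of the stopped supremum uniformly in $j$. This excludes explosion and gives $EX_*^p<\infty$.

Finally, (8) always holds for $p=q$. To see this, apply (H1) to the pair $(0,x)$, note that $Q(-u;-g)=Q(u;g)$, and use Lemma 4(c) and (H3). ∎

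## 4. Proof of Theorem 1

### Step 1. The grid

By (7) and Chebyshev's inequality,

$$
\nu(A_s(y))\le \frac{C}{h\langle y\rangle^\ell},\qquad \int_{A_s(y)}|\gamma_s(y,z)|\,\nu(dz)\le Ch^{-1/2}\langle y\rangle. \tag{9}
$$

At most $n$ steps are unmarked. Marked steps end with intensity at most $C/h$, so the grid is almost surely finite. If $\mathcal N$ is the number of marked steps, then

$$
hE\mathcal N=E\int_0^T h\,\nu(A_s(Y_{\kappa(s)}))\,ds.
$$

Fix $(s,\omega)$. We have

$$
h\,\nu(A_s(y))\le\min\Big\{C\langle y\rangle^{-\ell},\ \int\min\{h,|\gamma_s(y,z)|^2\}\,\nu(dz)\Big\}.
$$

The last integral is continuous in $y$ by (6), and it decreases to zero as $h\downarrow0$. By Dini's theorem the convergence is uniform on balls. Hence $\sup_yh\,\nu(A_s(y))\to0$. Bounded convergence gives $E\mathcal N=o(n)$, which proves the claim about the number of steps.

Write $E_k=E[\,\cdot\mid\mathcal F_{\tau_k}]$. The indicator that no atom with $z\in A_r(Y_{\tau_k})$ occurs at a time $r\in(\tau_k,s]$, multiplied by $\exp\int_{\tau_k}^s\nu(A_r(Y_{\tau_k}))dr$, is a bounded martingale starting at one. By (9) there is therefore $c>0$ such that, for $s<T$,

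$$
P(\tau_{k+1}>s\mid\mathcal F_{\tau_k})\ge c\quad\text{on }\{\tau_k<s<\tau_k+h\}. \tag{10}
$$

### Step 2. Localisation and summation over steps

Put $\phi(r)=r^q\min\{1,hr^\mu\}^a$. This function is increasing, with $\phi(2r)\le C\phi(r)$ and $\phi(r)\le r^q$.

If $h$ is bounded below, (4) follows from $|X_t-\widehat Y_t|\le X_*+R$. We may thus assume that $h$ is small.

Define

$$
\vartheta=T\wedge\inf\{t:\langle X_t\rangle\vee\langle Y_t\rangle>R\},\qquad
w_t=R\wedge\sup_{s\le t}\big(\langle X_s\rangle\vee\langle Y_s\rangle\big),
$$

$$
e_t=X_t-Y_t,\qquad D_t=\exp\Big(-\frac2q\int_0^tV(X_s)ds\Big),\qquad \mathcal E_t=\sup_{s\le t\wedge\vartheta}D_s|e_s|,
$$

$$
f(t)=E\mathcal E_t^q,\qquad \mathcal R(t)=E\phi(X_*)+\int_0^tf(s)\,ds.
$$

By (5) and (7), $f(T)<\infty$. Our goal is $f(t)\le C\mathcal R(t)$.

Since $\mu\ge2\ell$, for $0<s\le\vartheta$ we have

$$
1\le w_s^\ell\le h^{-1/2},\qquad w_s\le X_*+D_s^{-1}\mathcal E_s, \tag{11}
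$$

$$
D_{\kappa(s)}\le CD_s,\qquad 0\le D_{\kappa(s)}^q-D_s^q\le Ch^{1/2}D_{\kappa(s)}^q. \tag{12}
$$

On a step with $\tau_k<\vartheta$ we suppress the index $k$ and write

$$
x=X_{\tau_k},\quad y=Y_{\tau_k},\quad \bar e=x-y,\quad w=w_{\tau_k},\quad \Lambda=\langle y\rangle^\ell,\quad \zeta=hw^\mu,
$$

$$
\xi_s=Y_s-y,\qquad \eta_s=e_s-\bar e,\qquad u_s=X_s-y=\bar e+\eta_s+\xi_s.
$$

Let $\xi^*$ and $\eta^*$ be the suprema of $|\xi_s|$ and $|\eta_s|$ over the *open* interval $I_k=(\tau_k,\tau_{k+1}\wedge\vartheta)$. In particular, they do not include a jump that ends the step. Note that

$$
h\Lambda^2\le hw^{2\ell}\le\zeta\le1,\qquad (\zeta^{1/2}w)^q\le\zeta^aw^q=\phi(w). \tag{13}
$$

Call a nonnegative process $H$ *admissible* if, on each $I_k$, it is bounded by a random variable $H_k^*$ with

$$
E_kH_k^*\le C(|\bar e|^q+\phi(w))\quad\text{on }\{\tau_k<\vartheta\}.
$$

We claim that every admissible process satisfies

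$$
E\int_0^{t\wedge\vartheta}D_{\kappa(s)}^qH_s\,ds\le C\mathcal R(t). \tag{14}
$$

Indeed, let $\Xi_k=D_{\tau_k}^q(|\bar e|^q+\phi(w))1_{\{\tau_k<\vartheta\}}$, which is $\mathcal F_{\tau_k}$-measurable. By conditioning and (10), the left side of (14) is at most

$$
C\int_0^t\sum_kE\big[\Xi_k1_{\{\tau_k<s<\tau_k+h\}}\big]ds
\le C\int_0^t\sum_kE\big[\Xi_k1_{\{\tau_k<s<\tau_{k+1}\}}\big]ds.
$$

The events in the last sum are disjoint. On each of them, $\Xi_k\le C(\mathcal E_s^q+\phi(X_*))$ by (11). This proves (14).

### Step 3. One-step estimates

By (5), (7) and $h\Lambda\le1$,

$$
E_k(\xi^*)^r\le Ch\Lambda\langle y\rangle^r,\qquad r\in\{2,q\}. \tag{15}
$$

The refined grid gives a better bound. On $I_k$, the process $\xi$ agrees with the process whose jump coefficient is $\gamma1_{Z\setminus A}$ and whose drift is $b-\int_A\gamma\,d\nu$. By (7) and (9), this drift contributes at most $C(h\Lambda)^{1/2}\langle y\rangle$ over the step. For any $r\ge2$,

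$$
\int_{Z\setminus A_s(y)}|\gamma_s(y,z)|^r\nu(dz)\le C\big(h^{1/2}\Lambda\langle y\rangle\big)^{r-2}\Lambda\langle y\rangle^2.
$$

Hence (5) gives, on the refined grid,

$$
E_k(\xi^*)^r\le C_r\,h^{r/2}\Lambda^{r-1}\langle y\rangle^r\qquad\text{for all }r\ge2. \tag{16}
$$

By (13) and (15), $w^\ell E_k(\xi^*)^2\le C\zeta w^2$. Also $w^\ell E_k(\xi^*)^q\le C\zeta^aw^q$, by (15) on the uniform grid and by (16) on the refined grid. Young's inequality and (13) now give

$$
w^\ell E_k\Psi(\bar e,\xi^*)\le C(|\bar e|^q+\phi(w)). \tag{17}
$$

The error $e$ has drift $\beta_s=b_s(X_s)-b_s(y)$ and noise coefficient $g_s=\Sigma_s(X_s)-\Sigma_s(y)$, with left limits understood in stochastic integrals. On $I_k$, for $r\in\{2,q\}$,

$$
|\beta_s|\le Cw_s^\ell|u_s|,\qquad \|g_s\|_r^r\le Cw_s^\ell|u_s|^r. \tag{18}
$$

Since $w_s^\ell\le h^{-1/2}$, inequality (5) yields

$$
E_k(\eta^*)^r\le Ch^{1/2}\big(|\bar e|^r+E_k(\xi^*)^r+E_k(\eta^*)^r\big).
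$$

We have $\eta^*\le4R$, so the last term can be absorbed for small $h$. Together with (17), this gives

$$
h^{-1/2}E_k\Psi(\bar e,\eta^*)\le C(|\bar e|^q+\phi(w)). \tag{19}
$$

### Step 4. A pointwise inequality

Put $G_s=F''(\bar e)(b_s(x)-b_s(y))$, so that $|G_s|\le Cw^\ell|\bar e|^{q-1}$. Let

$$
P_s=F'(e_s)\cdot\beta_s+(1+\varepsilon)Q(e_s;g_s)-2V(X_s)|e_s|^q.
$$

We claim that on $I_k$,

$$
P_s\le-G_s\cdot\xi_s+C|\bar e|^q+Cw_s^\ell\big(\Psi(\bar e,\xi_s)+\Psi(\bar e,\eta_s)\big). \tag{20}
$$

Drop the time index except in $w_s$, and put $m=|\xi|+|\eta|$. Since $e=u-\xi$,

$$
(1+\varepsilon)Q(e;g)\le(1+2\varepsilon)Q(u;g)+Cw_s^\ell|\xi|^q.
$$

If $|\xi|\le\theta'|u|$, this is Lemma 4(b). Otherwise $|e|+|u|\le C|\xi|$, and it follows from Lemma 4(a) and (18).

Apply (H1) to the pair $(X_s,y)$. Using $|u|^q\le2|e|^q+C|\xi|^q$ and $V(X_s)\le Kw_s^\ell$, we obtain

$$
P\le(F'(e)-F'(u))\cdot\beta+C|\bar e|^q+Cw_s^\ell m^q.
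$$

It remains to bound $\Theta=(F'(e)-F'(u))\cdot\beta+G\cdot\xi$.

If $m\ge|\bar e|/2$, then $|e|,|u|,|\bar e|\le3m$, and so $|\Theta|\le Cw_s^\ell m^q$.

If $m<|\bar e|/2$, use $|F'''|\le C|\bar e|^{q-3}$ on the ball of radius $|\bar e|/2$ about $\bar e$. This gives

$$
|F'(e)-F'(u)+F''(\bar e)\xi|\le C|\bar e|^{q-3}m^2.
$$

In this case $|\beta|\le Cw_s^\ell|\bar e|$, and (H2) gives $|\beta-(b_s(x)-b_s(y))|\le Cw_s^\ell m$. Thus $|\Theta|\le Cw_s^\ell|\bar e|^{q-2}m^2$. This proves (20).

Apply Lemma 5 to $U=De$ and $S=t\wedge\vartheta$. By homogeneity, the integrand in that lemma is $D_s^qP_s$. By (11) and (12), replacing $D_s^q$ with $D_{\kappa(s)}^q$ in front of $G_s\cdot\xi_s$ costs at most $CD_{\kappa(s)}^q(|\bar e|^q+|\xi_s|^q)$. The processes $|\bar e|^q$, $|\xi_s|^q$ and $w_s^\ell\Psi(\bar e,\eta_s)$ are admissible, by (17) and (19). Therefore

$$
f(t)\le C\big(\mathcal R(t)+J_1(t)+J_2(t)\big), \tag{21}
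$$

where

$$
J_1(t)=E\int_0^{t\wedge\vartheta}D_{\kappa(s)}^q\,w_s^\ell\,\Psi(\bar e,\xi_s)\,ds,\qquad
J_2(t)=E\sup_{r\le t\wedge\vartheta}\Big|\int_0^rD_{\kappa(s)}^q\,G_s\cdot\xi_s\,ds\Big|.
$$

### Step 5. The term $J_1$

The weight in $J_1$ is $w_s^\ell$, whereas (17) contains $w^\ell$. We treat the two grids separately.

*Refined grid.* On $I_k$ we have $w_s\le w+\xi^*+\eta^*$ and $|\bar e|\le2w$. According to which of $w,\eta^*,\xi^*$ is largest,

$$
w_s^\ell\Psi(\bar e,\xi_s)\le Cw^\ell\Psi(\bar e,\xi^*)+h^{-1/2}\Psi(\bar e,\eta^*)+C(\xi^*)^{q+\ell}.
$$

By (16) and (13),

$$
E_k(\xi^*)^{q+\ell}\le C(h\Lambda^2)^{(q+\ell)/2}\langle y\rangle^q\le C\phi(w).
$$

With (17) and (19), this shows that $w_s^\ell\Psi(\bar e,\xi_s)$ is admissible.

*Uniform grid.* The process $w^\ell\Psi(\bar e,\xi_s)$ is admissible by (17). Since $\Psi(\bar e,\xi_s)\le Cw_s^q$, it remains to bound

$$
\int_0^{t\wedge\vartheta}D_s^qw_s^q\,(w_s^\ell-w_{\kappa(s)}^\ell)\,ds. \tag{22}
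$$

The process $w_s$ is nondecreasing and $\kappa(s)\ge(s-h)^+$. Hence, for every $r>0$,

$$
\int_0^r(w_s^\ell-w_{\kappa(s)}^\ell)\,ds\le h\,w_{r-}^\ell.
$$

The times at which $w_s\le2X_*$ form an initial interval. Their contribution to (22) is at most $h(R\wedge2X_*)^{q+\ell}\le C\phi(X_*)$, because $a=1$. At all other times $D_sw_s\le2\mathcal E_t$ by (11). Their contribution is at most $ChR^\ell\mathcal E_t^q\le Ch^{1/2}\mathcal E_t^q$.

For both grids we conclude that

$$
J_1(t)\le C\mathcal R(t)+Ch^{1/2}f(t). \tag{23}
$$

### Step 6. The term $J_2$

By (13) and Young's inequality,

$$
|\bar e|^{q-1}\zeta^{1/2}w+|\bar e|^{q-2}\zeta w^2\le C(|\bar e|^q+\phi(w)). \tag{24}
$$

*Random drift.* Here $\mu=2\ell+\ell'$. Inequality (5) with $r=2$ gives $E_k\xi^*\le Ch^{1/2}w^{1+\ell'/2}$. Thus

$$
w^\ell|\bar e|^{q-1}E_k\xi^*\le C|\bar e|^{q-1}\zeta^{1/2}w.
$$

By (24), $|G_s||\xi_s|$ is admissible, and $J_2(t)\le C\mathcal R(t)$.

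*Non-random drift.* Here we use cancellation. For $\tau_k<s\le\tau_{k+1}$ define

$$
\Gamma_s=D_{\tau_k}^q\int_s^{(\tau_k+h)\wedge T}F''(\bar e)(b_v(x)-b_v(y))\,dv,
$$

with $x,y,\bar e$ frozen at $\tau_k$. This process is predictable because $b$ is non-random. It satisfies

$$
|\Gamma_s|\le CD_{\tau_k}^q\,hw^\ell|\bar e|^{q-1}.
$$

For $\tau_k<r\le\tau_{k+1}$, integration by parts gives

$$
\int_{\tau_k}^rD_{\tau_k}^q\,G_s\cdot\xi_s\,ds=\int_{(\tau_k,r]}\Gamma_s\cdot dY_s-\Gamma_r\cdot(Y_r-y).
$$

Sum this identity over the steps up to a time $r\le t\wedge\vartheta$. The boundary term vanishes at the end of each unmarked step. Four kinds of terms remain. Fix $\theta>0$.

**(i) The drift part of $\int\Gamma\cdot dY$.** By (7), its integrand is at most $CD_{\kappa(s)}^q|\bar e|^{q-1}\zeta w$ in absolute value. By (24) and (14), it contributes at most $C\mathcal R(t)$.

**(ii) The martingale part.** By (7) and $h^2w^{3\ell}\le\zeta$, its predictable quadratic variation is at most

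$$
C\mathcal E_t^q\int_0^{t\wedge\vartheta}D_{\kappa(s)}^q|\bar e|^{q-2}\zeta w^2\,ds.
$$

By the inequalities of Lenglart and Young, followed by (24) and (14), it contributes at most $\theta f(t)+C_\theta\mathcal R(t)$.

**(iii) Boundary terms of marked steps.** By the compensation formula and (9), the expected sum of their absolute values is at most

$$
\begin{aligned}
&E\int_0^{t\wedge\vartheta}\!\int_{A_s(y)}|\Gamma_s|\big(|\xi_{s-}|+|\gamma_s(y,z)|\big)\,\nu(dz)\,ds\\
&\qquad\le CE\int_0^{t\wedge\vartheta}D_{\kappa(s)}^q\,w^\ell|\bar e|^{q-1}\big(\Lambda^{-1}|\xi_s|+h^{1/2}w\big)\,ds.
\end{aligned}
$$

By (15), $\Lambda^{-1}E_k\xi^*\le Ch^{1/2}w$. Also $h^{1/2}w^\ell\le\zeta^{1/2}$. So (24) and (14) bound this contribution by $C\mathcal R(t)$.

**(iv) The boundary term at time $r$.** By (12), $D_{\tau_k}|Y_r-y|\le2X_*+C\mathcal E_t$. The term is therefore at most

$$
Ch^{1/2}\mathcal E_t^{q-1}(X_*+\mathcal E_t)\le(\theta+Ch^{1/2})\mathcal E_t^q+C_\theta h^{q/2}X_*^q.
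$$

Moreover $h^{q/2}X_*^q\le\phi(X_*)$, since $X_*\ge1$ and $a\le q/2$.

For either kind of drift we have shown

$$
J_2(t)\le C_\theta\mathcal R(t)+(2\theta+Ch^{1/2})f(t). \tag{25}
$$

### Step 7. Conclusion

Insert (23) and (25) into (21), and take $\theta$ and $h$ small. This gives $f(t)\le C\mathcal R(t)$. By Gronwall's lemma,

$$
f(T)\le CE\phi(X_*). \tag{26}
$$

Let $e^*=\sup_{s\le\vartheta}|e_s|$. Suppose that $X_*\le R/3$ and $e^*\le R/3$. Then $\langle X\rangle$ and $\langle Y\rangle$ are at most $2R/3$ on $[0,\vartheta]$. Right-continuity forces $\vartheta=T$, and (3) gives $\widehat Y=Y$. In all other cases we use $|X_t-\widehat Y_t|\le X_*+R$. Altogether,

$$
\sup_{t\le T}|X_t-\widehat Y_t|\le4e^*+4X_*1_{\{X_*>R/3\}}.
$$

Finally, $D_Te^*\le\mathcal E_T$ and $X_*^q1_{\{X_*>R/3\}}\le C\phi(X_*)$. So (26) implies (4). ∎

## 5. Proof of Theorem 3

Write $y=x^n_{\kappa(n,s)}$ and $\xi_s=x_s^n-y$. We use three facts from [1], none of which involves $\delta$.

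- Lemma 3.2 gives $\sup_nE\sup_s|x_s^n|^p<\infty$.
- Lemma 3.3 gives $\sup_sE|\xi_s|^r\le C/n$ for $2\le r\le p$.
- The proof of Theorem 3.2, with its term $G_3$ left unestimated, gives

$$
E\sup_t|x_t-x_t^n|^q\le C\rho_n+C\int_{t_0}^{t_1}E\big(|\xi_s|^q+|b_s(y+\xi_s)-b_s(y)|^q\big)\,ds. \tag{27}
$$

The loss in [1] comes from applying Hölder's inequality to the last term. We use instead

$$
|b_s(y+\xi_s)-b_s(y)|^q\le C(1+|y|)^{q\ell}|\xi_s|^q+C|\xi_s|^{q(\ell+1)}.
$$

The second summand has expectation $O(1/n)$, because $q(\ell+1)\le p$.

For the first summand, put $H=1+|y|+M_n^{1/2}+(M_n')^{1/p}$, with $M_n,M_n'$ from B-2 and B-3. Then $H$ is bounded in $L^p$, uniformly in $n$ and $s$. Assumptions B-2 to B-4 and interpolation give

$$
|b^n(y)|\le n^{1/2},\qquad |\sigma^n(y)|+\|\gamma^n(y,\cdot)\|_{L^2(\nu)}+\|\gamma^n(y,\cdot)\|_{L^q(\nu)}\le CH.
$$

The factor $(1+|y|)^\ell$ is known at the start of the step, so it can be moved inside the integrals that define $\xi_s$. Then (5) gives

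$$
E\big[(1+|y|)^{q\ell}|\xi_s|^q\big]\le C(n^{-q/2}+n^{-1})\,EH^{q(\ell+1)}\le C/n.
$$

With (27), this proves the first assertion.

For the concrete taming, $|b^n(y)-b(y)|^q\le Cn^{-q/2}(1+|y|)^{2q(\ell+1)}$. Hence $\rho_n\le C/n$ when $p\ge2q(\ell+1)$. ∎

## 6. Sharpness and examples

### Sharpness

**The order $1/q$ cannot be improved on the uniform grid.** Let $N^1,N^2$ be independent unit Poisson processes, and consider the linear system

$$
dX^1=dN^1,\qquad dX^2=X^1_-\,dN^2,\qquad X_0=0.
$$

With probability $nh^2e^{-2T}=The^{-2T}$, each process jumps exactly once and both jumps lie in the same grid cell. This event is determined by the grid values of the noise. On it, given those values, the two jump orders are equally likely. So $X_T^2$ equals $0$ or $1$ with conditional probability $1/2$ each. Every function $\widehat X$ of the grid values therefore satisfies

$$
E|X^2_T-\widehat X|^q\ge2^{-q}\,Te^{-2T}\,h.
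$$

**The order $1/2$ cannot be improved on the refined grid.** Take the example of Clark and Cameron [19]: $dX^1=dW^1$, $dX^2=X^1dW^2$. There are no jumps, so the refined grid is uniform. The variable $X_T^2$ differs from its conditional mean, given the grid values of $W$, by a sum of $n$ independent Lévy areas of variance $h^2/4$. Every function of those grid values thus has $L^q$-error at least $\sqrt{Th}/2$.

**The exponent $(p-q)/\mu$ is sharp for the cutoff (3).** Take $\dot X=-|X|^\ell X$ with $P(X_0>r)=r^{-p'}$ for $r\ge1$, where $p'>p$. Then $X_*\in L^p$, while

$$
E|X_0-\widehat Y_0|^q\ge R^qP(X_0>2R)=2^{-p'}h^{(p'-q)/\mu}.
$$

Here $p'$ can be arbitrarily close to $p$. This concerns the radius $R$ used above. I do not claim that every method needs as many moments.

### Examples

**All coefficients superlinear.** Consider the scalar equation

$$
dX=(X-|X|^\ell X)\,dt+|X|^{1+\lambda}dW+\int_{\mathbb R}|X_-|^{1+\lambda}z\,\tilde N(dt,dz).
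$$

Let $p=q(\ell+1)$, $0\le\lambda<\ell/p$, $X_0\in L^p$ and $\int(z^2+|z|^p)\,\nu(dz)<\infty$. We have

$$
(x-y)(|x|^\ell x-|y|^\ell y)\ge c(|x|+|y|)^\ell|x-y|^2.
$$

The term $Q$ in (H1) is at most $C(1+|x|+|y|)^{q\lambda}|x-y|^q$. So (H1) holds with $V=0$, and (8) holds because $p\lambda<\ell$. The refined scheme has order $1/2$ in $L^q$.

**The Lorenz system with jumps.** Let $b(x)=\mathsf Ax+\mathsf B(x,x)$, where $\mathsf A$ is a matrix and $\mathsf B$ is bilinear with $v\cdot\mathsf B(x,v)=0$. The Lorenz drift has this form, with $\mathsf B(x,v)=(0,-x_1v_3,x_1v_2)$. Let $\gamma(x,z)=\mathsf C(x)z$, and let $\sigma$ and $\mathsf C$ be bounded and Lipschitz. Take a Lévy measure $\nu$ with bounded support and a deterministic $X_0$.

For $u=x-y$,

$$
u\cdot(b(x)-b(y))=u\cdot\mathsf Au+u\cdot\mathsf B(u,x).
$$

So (H1)–(H3) hold for every $q$, with $\ell=1$ and $V(x)=C_q|x|$.

Let $\mathcal L$ be the generator. For $\lambda>0$ put $\psi(t,x)=\exp\big(\lambda e^{-|\mathsf A|t}\sqrt{1+|x|^2}\big)$. Since $x\cdot b(x)\le|\mathsf A||x|^2$ and the noise coefficients and jumps are bounded, $(\partial_t+\mathcal L)\psi\le C_\lambda\psi$. Itô's formula and Fatou's lemma give $\sup_{t\le T}Ee^{\lambda|X_t|}<\infty$ for all $\lambda$. By Jensen's inequality, $\int_0^TV(X_s)ds$ then has all exponential moments. Corollary 2(ii) shows that the refined scheme has order $1/2$ in every $L^r$.
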